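\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\lk}{(\lambda,\kappa)}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Visibility and extension of conformal maps]{A short proof of the visibility and extension theorems for planar domains}
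\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandel, Gorai, Maitra and Sarkar proved that a hyperbolic planar domain whose boundary is locally connected outside a totally disconnected set is a visibility domain. They deduced a generalization of Carath\'eodory's extension theorem for conformal maps onto such domains. We obtain both theorems, in full generality, from one lemma, whose proof consists of the length--area inequality and the non-planarity of the graph $K_{3,3}$. The argument needs no prime ends, no localization of the Kobayashi metric and no Gromov hyperbolicity, and it does not use Carath\'eodory's theorem. We also shorten the proof that local and global visibility are equivalent in $\C^d$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A domain has the visibility property if nearly shortest paths between points close to two different boundary points must pass through a fixed compact set. The idea comes from Eberlein and O'Neill \cite{EON}, and Bharali and Zimmer \cite{BZ1,BZ2} adapted it to the Kobayashi distance. In the plane, visibility is tied to the topology of the boundary. For bounded simply connected domains, Bracci, Nikolov and Thomas \cite[Corollary~3.4]{BNT} used Carath\'eodory's extension theorem to identify it with local connectedness of the boundary.
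\smallskip

The main planar results of Chandel, Gorai, Maitra and Sarkar \cite{CGMS} allow unbounded domains of arbitrary connectivity. They are a topological criterion for visibility and, built on it, an extension theorem for conformal maps. Our purpose is to give a short direct proof of these two theorems.
\smallskip

We first fix the terminology. For a hyperbolic domain $\OM\subset\C^d$, let $\koba_\OM$ be the Kobayashi distance and $\kappa_\OM$ the Kobayashi--Royden metric. The end compactification $\clos{\OM}^{End}$ is recalled in Subsection~\ref{ss:ends}, and $\bdy\clos{\OM}^{End}=\clos{\OM}^{End}\setminus\OM$. A set $X$ is \emph{locally connected at $p$} if $p$ has arbitrarily small connected neighbourhoods in $X$. We do not require these to be open, so our results hold under either of the usual conventions. Totally disconnected sets are not assumed to be closed.

\begin{definition}
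Let $\lambda\geq1$ and $\kappa\geq0$. An absolutely continuous path $\gamma:[a,b]\to\OM$ is a \emph{$\lk$-almost-geodesic} of $\OM$ if $\kappa_\OM(\gamma;\gamma')\leq\lambda$ almost everywhere and
\[
\lambda^{-1}|s-t|-\kappa\leq\koba_\OM(\gamma(s),\gamma(t))\leq\lambda|s-t|+\kappa\qquad\forall\,s,t\in[a,b].
\]
\end{definition}

\begin{definition}
Two distinct points of $\bdy\clos{\OM}^{End}$ form a \emph{$\lk$-visible pair} if they have neighbourhoods with disjoint closures such that a single compact subset of $\OM$ meets all $\lk$-almost-geodesics from one neighbourhood to the other. The pair is \emph{visible} if this holds for all $\lambda,\kappa$, and \emph{weakly visible} if it holds for $\lambda=1$ and all $\kappa$. If all pairs have the property in question, $\OM$ is called a \emph{$\lk$-visibility}, \emph{visibility} or \emph{weak visibility domain}, respectively.
\end{definition}

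\subsection{Planar domains and conformal maps}
Here are the two theorems.

\begin{theorem}[{\cite[Theorem~1.13]{CGMS}}]\label{T:vis}
Let $\OM\subset\C$ be a hyperbolic domain such that $\bdy\OM$ is locally connected at every point outside a totally disconnected set $S\subset\bdy\OM$. Then $\OM$ is a visibility domain.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.15]{CGMS}}]\label{T:ext}
Let $f:\OM_1\to\OM_2$ be a biholomorphism of hyperbolic domains in $\C$. Assume that
\begin{itemize}
\item[(i)] $\bdy\OM_2$ is locally connected at every point outside a totally disconnected set;
\item[(ii)] $\bdy\OM_1$ is locally connected, and the closure of each of its components in the Riemann sphere $\C_\infty$ is a Jordan curve.
\end{itemize}
Then $f$ extends to a continuous surjection $\clos{\OM}_1^{End}\to\clos{\OM}_2^{End}$. This is a homeomorphism when $\OM_2$ also has property {\rm(ii)}.
\end{theorem}

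In \cite{CGMS} the boundary component through each non-exceptional point is also assumed to be non-degenerate. We never use this.
\smallskip

Both theorems follow from one fact (Proposition~\ref{P:lift}): if paths of a definite size approach $\bdy\OM$, then their lifts to a planar covering of $\OM$ cannot all become small. For the universal covering this gives Theorem~\ref{T:vis}, and for the covering $f$ it gives Theorem~\ref{T:ext}. The fact holds because small lifts would let us draw $K_{3,3}$ in the plane, with three of the paths as one class of vertices and three small pieces of $\bdy\OM$ as the other. The proofs are in Sections~\ref{S:prelim}--\ref{S:ext}, and Subsection~\ref{ss:compare} compares them with earlier work.

\subsection{General results about visibility}
Two of our preliminary lemmas also lead quickly to the principal results of \cite{CGMS} in $\C^d$. These are not needed for the planar theorems, and we treat them last, in Section~\ref{S:gen}.

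\begin{theorem}[{\cite[Theorem~1.6]{CGMS}}]\label{T:rem}
Let $\OM\subset\C^d$ be a hyperbolic domain, let $S\subset\bdy\OM$ be totally disconnected, and fix $\lambda\geq 1$, $\kappa\geq 0$. If all pairs of distinct points of $\bdy\OM\setminus S$ are $\lk$-visible, then $\OM$ is a $\lk$-visibility domain.
\end{theorem}

For a subdomain $U\subset\OM$, put $\bdy_*U=(\bdy U\cap\bdy\OM)\setminus\clos{\bdy U\cap\OM}$. Call $\OM$ a \emph{local (weak) visibility domain} if every sequence in $\OM$ tending to a point $p\in\bdy\OM$ has a subsequence in a subdomain $U$ such that $p\in\bdy_*U$ and all pairs of distinct points of $\bdy_*U$ are (weakly) visible in $U$. The \emph{boundary separation property} (BSP) says that $\liminf_{(z,w)\to(p,q)}\koba_\OM(z,w)>0$ for all distinct $p,q\in\bdy\OM$.

\begin{theorem}[{\cite[Theorem~1.9]{CGMS}}]\label{T:loc}
A hyperbolic domain in $\C^d$ with {\rm BSP} is a (weak) visibility domain exactly when it is a local (weak) visibility domain.
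\end{theorem}

For these two theorems we follow the strategy of \cite{CGMS}, and the gain is more modest: an explicit change of time replaces the approximation and unit-speed reparametrization of curves in \cite[Subsection~2.3]{CGMS}.

\section{Preliminaries}\label{S:prelim}

A path is defined on a compact interval, and we use the same symbol for a path and its range. A continuum is a non-empty compact connected set. We write $\diam^\#$ for the chordal diameter in the sphere $\C^d\cup\{\infty\}$.

\subsection{End compactification}\label{ss:ends}
Let $K_j=\clos{\OM}\cap\clos{B}(0,j)$. An \emph{end} of $\clos{\OM}$ is a decreasing sequence $(F_j)_{j\geq1}$ in which $F_j$ is a component of $\clos{\OM}\setminus K_j$. The space $\clos{\OM}^{End}$ consists of $\clos{\OM}$, as an open subset, and the ends. The basic neighbourhoods of the end $(F_j)$ are the sets $\wh{F}_j$, where $\wh{F}_j$ consists of $F_j$ and all ends with $j$-th term $F_j$. The closure of $\wh{F}_{j+1}$ lies in $\wh{F}_j$. Hence the space is Hausdorff, and each point has a countable basis of closed neighbourhoods.

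\subsection{Topological results}
We say that a sequence $(\gamma_n)$ of paths in a domain $\OM\subset\C^d$ is \emph{escaping} if each compact subset of $\OM$ meets only finitely many $\gamma_n$. It is \emph{large} if $\inf_n\diam^\#\gamma_n>0$. Equivalently, all the $\gamma_n$ meet a fixed ball and their Euclidean diameters have a positive lower bound. Thus, along a subsequence of a large escaping sequence, there are points $x_n\in\gamma_n$ converging to a point of $\bdy\OM$.

The next lemma isolates a device from the proof of \cite[Theorem~1.6]{CGMS}.

\begin{lemma}\label{L:cut}
Let $(\gamma_n)$ be large and escaping, and let $x_n\in\gamma_n$ converge to $x\in\bdy\OM$. For every small $r>0$, a subsequence of $(\gamma_n)$ has subpaths that join $x_n$ to $\bdy B(x,r)$ within $\clos{B}(x,r)$ and converge, in the Hausdorff distance, to a non-degenerate continuum $L\subset\bdy\OM$. Moreover, $L\setminus S$ is infinite for every totally disconnected set $S$.
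\end{lemma}

\begin{proof}
Take $2r<\inf_n\diam\gamma_n$, and discard those $n$ with $|x_n-x|>r/2$. Follow $\gamma_n$ from $x_n$, in a suitable direction, until it first meets $\bdy B(x,r)$. These subpaths again form a large escaping sequence. By Blaschke's selection theorem a subsequence converges to a continuum $L$. It contains $x$, meets $\bdy B(x,r)$, and lies in $\bdy\OM$ because the paths escape.

Suppose that $L\setminus S$ is finite. Repeat the construction with these subpaths, in a ball that is centred at a point of $L\cap S$ and whose closure misses $L\setminus S$. This gives a non-degenerate continuum in $S$, which is impossible.
\end{proof}

We use the non-planarity of $K_{3,3}$ in the following classical form.

\begin{result}[van Kampen \cite{vK}, Hanani \cite{Han}]\label{R:K33}
Let $v_1,v_2,v_3,a_1,a_2,a_3\in\C$ be distinct. For $1\leq i,j\leq3$, let $P_{ij}\subset\C$ be a continuum containing $v_i$ and $a_j$. Then $P_{ij}\cap P_{kl}\neq\emptyset$ for some indices with $i\neq k$ and $j\neq l$.
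\end{result}

We recall the standard argument. In a counterexample, we could replace each $P_{ij}$ by a polygonal arc from $v_i$ to $a_j$ in a thin neighbourhood of it, with the arcs in general position. Count the crossings of $P_{ij}$ with $P_{kl}$ over all unordered pairs with $i\neq k$, $j\neq l$. The four arcs paired with a given arc form a closed polygon, and two closed polygons cross an even number of times. So rerouting an arc preserves the parity of the count. The familiar drawing of $K_{3,3}$ with one crossing can be placed on any six vertices, so the count is always odd.

\subsection{Two facts about almost-geodesics}
Here $\OM\subset\C^d$ is any hyperbolic domain.

\begin{lemma}\label{L:crit}
If $\OM$ is not a $\lk$-visibility domain, then it contains a large escaping sequence of $\lk$-almost-geodesics.
\end{lemma}

\begin{proof}
By definition there is an escaping sequence of $\lk$-almost-geodesics whose end points tend to distinct points $\zeta,\eta\in\bdy\clos{\OM}^{End}$. If $\zeta$ or $\eta$ lies in $\C^d$, the end points have distinct limits in $\C^d\cup\{\infty\}$. If both are ends, their $j$-th terms differ for some $j$. The paths then eventually meet $K_j$, while their end points tend to $\infty$. In both cases a tail of the sequence is large.
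\end{proof}

The following estimate is familiar from \cite{BZ1,Sar,CGMS}.

\begin{lemma}\label{L:int}
If $\gamma:[a,b]\to\OM$ is a $\lk$-almost-geodesic, $o\in\OM$ and $\alpha>0$, then
\[
\int_a^b e^{-\alpha\koba_\OM(o,\gamma(t))}\,dt\leq\frac{4\lambda}{\alpha}\,e^{\alpha\kappa/2}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(t_0)$ be a point of $\gamma$ nearest to $o$ for $\koba_\OM$. Then
\[
2\koba_\OM(o,\gamma(t))\geq\koba_\OM(\gamma(t_0),\gamma(t))\geq|t-t_0|/\lambda-\kappa.
\]
Integrate the resulting bound over $\R$.
\end{proof}

\section{Visibility of planar domains}\label{S:vis}

\subsection{The main lemma}
Torhorst \cite{Tor} and Rempe \cite{Rem} showed that the impression of a prime end contains at most two points at which the complement of the domain is locally connected. The next lemma is a statement of the same kind, for open sets that need not be connected. We prove it directly.

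\begin{lemma}\label{L:main}
Let $V\subset\C$ be a bounded open set with simply connected components, and let $g:V\to\C\setminus\{0\}$ be holomorphic and injective. Let $\gamma_n$ be paths in $V$ with $\max_{\gamma_n}|g|\to0$. Then there are at most two points $a\in\bdy V$ such that $\dist(a,\gamma_n)\to0$ and $\bdy V$ is locally connected at $a$.
\end{lemma}

\begin{proof}
Let $h=g^{-1}$ and $C_r=\{w\in g(V):|w|=r\}$. The level set $\{|g|=r\}$ has total length $\ell(r)=\int_{C_r}|h'|\,|dw|$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\frac{\ell(r)^2}{r}\,dr\leq2\pi\int_0^\infty\!\!\int_{C_r}|h'|^2\,|dw|\,dr=2\pi\operatorname{area}(V)<\infty .
\]
Hence $\liminf_{r\to0}\ell(r)=0$. No $C_r$ is a full circle, since $g$ omits $0$ and loops in $V$ are null-homotopic in $V$. Thus the components of $C_r$ are open arcs with end points outside $g(V)$. If $\ell(r)<\infty$, their images under $h$ have finite length, so they have end points, and these lie in $\bdy V$. Consequently:
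\begin{itemize}
\item[$(*)$] if $\ell(r)<\delta$, every point of $\{|g|=r\}$ is joined to $\bdy V$, along this level set, by a path of length less than $\delta$.
\end{itemize}

Suppose that $a_1,a_2,a_3$ are three points as in the statement. Taking closures of small connected neighbourhoods, we find pairwise disjoint continua $E_1,E_2,E_3\subset\bdy V$ and $\delta>0$ with
\[
\bdy V\cap B(a_j,2\delta)\subset E_j,\qquad j=1,2,3.
\]
We may assume that every $\gamma_n$ meets all three discs $B(a_j,\delta)$. Choose successively $r_1,n_1,s_1,r_2,n_2,s_2,r_3,n_3,s_3$ so that
\[
\ell(r_i)<\delta,\qquad\ell(s_i)<\delta,\qquad 0<s_i<|g|<r_i\ \text{ on }\gamma_{n_i},\qquad r_{i+1}<s_i .
\]
Put $A_i=\{z\in V:s_i\leq|g(z)|\leq r_i\}$ and pick $v_i\in\gamma_{n_i}$. The six sets $A_i$, $E_j$ are pairwise disjoint.

We now join $v_i$ to $E_j$ by a path in $A_i\cup E_j$. Follow $\gamma_{n_i}$ into $B(a_j,\delta)$. Then move straight towards $a_j$ until the first point that lies in $\bdy V$ or in one of the level sets $\{|g|=s_i\}$, $\{|g|=r_i\}$. In the latter case continue to $\bdy V$ using $(*)$. The path ends in $\bdy V\cap B(a_j,2\delta)\subset E_j$.

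Let $P_{ij}$ be the union of this path and $E_j$. It is a continuum containing $v_i$ and $a_j$. Since $P_{ij}\subset A_i\cup E_j$, it is disjoint from $P_{kl}$ whenever $i\neq k$ and $j\neq l$. This contradicts Result~\ref{R:K33}.
\end{proof}

\begin{proposition}\label{P:lift}
Let $\OM$ and $S$ be as in Theorem~\ref{T:vis}, and let $\Phi:G\to\OM$ be a holomorphic covering map from a domain $G\subsetneq\C$. Then every large escaping sequence $(\gamma_n)$ in $\OM$ has lifts $\sigma_n$ to $G$ with $\limsup_n\diam^\#\sigma_n>0$.
\end{proposition}

\begin{proof}
A lift of a subpath extends to a lift of the whole path, so we may pass freely to subsequences and subpaths. By Lemma~\ref{L:cut}, we may assume that $\gamma_n$ converges to a non-degenerate continuum $L\subset\bdy\OM$, and pick $p\in L\setminus S$. Let $\Gamma$ be the union of $L$ and a connected neighbourhood of $p$ in $\bdy\OM$. Choose an open disc $B$ centred at $p$ with $B\cap\bdy\OM\subset\Gamma$ and $\Gamma\not\subset B$. Put $V=\OM\cap B$.

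The components of $V$ are simply connected. Indeed, let $J\subset V$ be a Jordan curve. The connected set $\Gamma$ misses $J$ and has a point outside $B$, so it misses the interior of $J$. That interior therefore misses $\bdy\OM$, and so lies in $V$.

Hence we can choose a holomorphic branch of $\Phi^{-1}$ on each component of $V$. This defines a map $g:V\to G$, which is injective because $\Phi\circ g=\mathrm{id}$. By Lemma~\ref{L:cut}, applied at $p$, we may assume that the $\gamma_n$ lie in $V$ and converge to a continuum $L'\subset B\cap\bdy\OM=B\cap\bdy V$ with $L'\setminus S$ infinite.

Put $\sigma_n=g\circ\gamma_n$, and suppose that $\diam^\#\sigma_n\to0$. A subsequence then shrinks to a point $\xi\in\C_\infty$, and $\xi\notin G$ because $(\gamma_n)$ escapes. Since $\C_\infty\setminus G$ has at least two points, there is a M\"obius map $T$ with $T(\xi)=0$ and with its pole outside $G$. Lemma~\ref{L:main}, applied to $T\circ g$, shows that $L'\setminus S$ has at most two points, a contradiction.
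\end{proof}

\subsection{Proof of Theorem~\ref{T:vis}}
Let $\Phi:\D\to\OM$ be the universal covering map and $o=\Phi(0)$. Let $\gamma$ be a $\lk$-almost-geodesic of $\OM$, let $m=\min_t\koba_\OM(o,\gamma(t))$, and let $\sigma$ be any lift of $\gamma$. The map $\Phi$ preserves the infinitesimal metric and does not increase distances, and $1-|w|^2=\cosh^{-2}\koba_\D(0,w)$. So, for almost every $t$,
\[
|\sigma'(t)|\leq\lambda\big(1-|\sigma(t)|^2\big)\leq4\lambda e^{-2\koba_\D(0,\sigma(t))}\leq4\lambda e^{-m}e^{-\koba_\OM(o,\gamma(t))}.
\]
By Lemma~\ref{L:int}, the Euclidean length of $\sigma$ is at most $16\lambda^2e^{\kappa/2}e^{-m}$.

Closed $\koba_\OM$-balls are compact, so $m\to\infty$ along any escaping sequence of $\lk$-almost-geodesics. The diameters of all their lifts therefore tend to $0$. By Proposition~\ref{P:lift} no such sequence is large, and Lemma~\ref{L:crit} finishes the proof.\qed

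\section{Extension of biholomorphisms between planar domains}\label{S:ext}

We first record what hypothesis (ii) says about the source domain. This is purely topological.

\begin{lemma}\label{L:jordan}
Let $\OM\subset\C$ have property {\rm(ii)} of Theorem~\ref{T:ext}. Then every point of $\clos{\OM}^{End}$ has a basis of open neighbourhoods $N$ with $N\cap\OM$ non-empty and connected. Moreover, $\clos{\OM}^{End}$ is sequentially compact.
\end{lemma}

\begin{proof}
The first assertion is clear at points of $\OM$. Let $\xi\in\bdy\OM$, and let the Jordan curve $J$ be the closure of its component. By local connectedness, $\bdy\OM$ coincides with $J$ near $\xi$. Let $D$ be the component of $\C_\infty\setminus J$ containing $\OM$. By the Schoenflies theorem (see \cite{Tho} for a topological proof), a homeomorphism of $\C_\infty$ carries $D$ to a round disc. So $\xi$ has arbitrarily small open neighbourhoods $N$ in $\C$ with $N\cap D$ connected. For small $N$, this set misses $\bdy\OM$ and meets $\OM$, so it equals $N\cap\OM$.

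For such $N$ the set $N\cap\clos{\OM}$ is connected too. Hence each component $F$ of $\clos{\OM}\setminus K_j$ is open in $\clos{\OM}$, and $F\cap\OM$ is dense in $F$. Suppose that $F\cap\OM$ splits into two disjoint non-empty open sets. Their closures cover the connected set $F$, so they share a point of $F$. This contradicts the connectedness of $N\cap\OM$ for small neighbourhoods $N$ of that point. So $F\cap\OM$ is connected, which proves the first assertion at the ends.

Being open and disjoint, only finitely many components of $\clos{\OM}\setminus K_j$ meet the circle $\{|z|=j+1\}$. A component lying wholly outside that circle would be open and closed in $\clos{\OM}$, hence equal to $\clos{\OM}$. Thus, for each $j$, finitely many of the sets $\wh{F}_j$ cover $\clos{\OM}^{End}\setminus K_{j+1}$. By a diagonal argument, a sequence that eventually leaves every $K_j$ has a subsequence converging to an end. Every other sequence has a subsequence in some $K_j$.
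\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
Fix $\xi\in\bdy\clos{\OM}_1^{End}$. Take a decreasing neighbourhood basis $(N_n)$ at $\xi$ as in Lemma~\ref{L:jordan}, and put $U_n=N_n\cap\OM_1$. The domains $U_n$ eventually miss each compact subset of $\OM_1$, and $\diam^\#U_n\to0$.

We claim that $\diam^\#f(U_n)\to0$. Otherwise there are paths $\sigma_n$ in $U_n$ such that $(f\circ\sigma_n)$ is a large escaping sequence in $\OM_2$. Its only lifts under the covering $f$ are the $\sigma_n$, and this contradicts Proposition~\ref{P:lift}.

Thus the sets $f(U_n)$ shrink to a point of $\C_\infty$. If this point is $\infty$, then for each $j$ the connected sets $f(U_n)$ eventually lie in a single component $F_j$ of $\clos{\OM}_2\setminus\clos{B}(0,j)$, and $(F_j)$ is an end. So in every case $f$ has a limit $\wt{f}(\xi)\in\clos{\OM}_2^{End}$ at $\xi$. Put $\wt{f}=f$ on $\OM_1$.

If $W$ is a closed neighbourhood of $\wt{f}(\xi)$, then $f(U_n)\subset W$ for some $n$, whence $\wt{f}(N_n)\subset W$. So $\wt{f}$ is continuous. Its image is sequentially compact and contains $\OM_2$. It therefore contains $\clos{\OM}_2$, and then also each end, since an end is the limit of a sequence in $\clos{\OM}_2$.

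Finally, (ii) implies (i). So if $\OM_2$ has property (ii), then $f^{-1}$ also extends continuously. The two extensions are mutually inverse on the dense subsets $\OM_1$ and $\OM_2$, hence everywhere.
\end{proof}

\subsection{Comparison with earlier proofs}\label{ss:compare}
In \cite{CGMS}, Theorem~\ref{T:vis} is reached by attaching conformal discs to the boundary (Conditions~2 and~3 there). The discs are produced using prime ends, the Torhorst--Rempe theorem and Carath\'eodory's theorem. Almost-geodesics are transferred to them by Royden's localization lemma and a separation estimate, and the visibility of $\D$ is then invoked. Theorem~\ref{T:ext} is deduced from Theorem~\ref{T:vis} by means of Gromov products, limits of geodesic rays, the stability of quasi-geodesics and a boundary uniqueness theorem. We know of no other proof of the two theorems. Among related work, Masanta \cite{Mas} proves visibility for possibly unbounded Jordan domains, and Rawat and Sarkar \cite{RS} develop the method of attached discs further.

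Above, none of these tools is used, and Theorem~\ref{T:ext} does not depend on visibility. For $\OM_1=\D$ and bounded $\OM_2$, the argument reproves Carath\'eodory's continuity theorem.

The separate ingredients are classical. The length--area estimate is the one behind Wolff's lemma, and Proposition~\ref{P:lift} is a relative of Koebe's lemma on arcs tending to the boundary; for this circle of ideas see \cite[Chapter~2]{Pom}. Thomassen \cite{Tho} used $K_{3,3}$ as a basic tool of plane topology. Our contribution is the direct proof of Lemma~\ref{L:main} and the reduction of both theorems to it by lifting. The lemma is allowed to have a disconnected $V$ precisely so that we never have to find out which components of $\OM\cap B$ the paths occupy.

\section{General results about visibility}\label{S:gen}

\subsection{Removability of a totally disconnected set}

\begin{proof}[Proof of Theorem~\ref{T:rem}]
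Suppose that the conclusion fails. Lemmas~\ref{L:crit} and~\ref{L:cut} give an escaping sequence of $\lk$-almost-geodesics whose Hausdorff limit contains two distinct points $p,q\in\bdy\OM\setminus S$. Subpaths with end points tending to $p$ and $q$ show that this pair is not $\lk$-visible.
\end{proof}

\subsection{Local and global visibility}
We need three standard facts.

\begin{result}\label{R:std}
Let $\OM\subset\C^d$ be a hyperbolic domain.
\begin{itemize}
\item[(a)] The distance $\koba_\OM$ induces the Euclidean topology, and it is the infimum of the $\kappa_\OM$-lengths of absolutely continuous paths \cite{Roy,Ven}.
\item[(b)] Any two points of $\OM$ are joined by a $(1,1)$-almost-geodesic {\rm(}\cite{BZ2}; see also \cite[Section~2]{Mas}{\rm)}.
\item[(c)] If $U\subsetneq\OM$ is a subdomain, $z\in U$ and $v\in\C^d$, then \cite[Lemma~2]{Roy}
\[
\kappa_U(z;v)\leq\coth\big(\koba_\OM(z,\OM\setminus U)\big)\,\kappa_\OM(z;v).
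\]
\end{itemize}
\end{result}

Visibility in a hyperbolic domain $D$ will be used in the following form.
\begin{itemize}
\item[$(\dagger)$] Let $X,Y\subset\C^d$ be disjoint compact sets such that all pairs in $(X\cap\bdy D)\times(Y\cap\bdy D)$ are $\lk$-visible in $D$. Then some compact subset of $D$ meets every $\lk$-almost-geodesic of $D$ from $X$ to $Y$.
\end{itemize}
Indeed, otherwise there is an escaping sequence of such paths, and their end points subconverge to a pair that is not $\lk$-visible.
\smallskip

Let $U\subset\OM$ be a subdomain and $p\in\bdy_*U$. Write $B_j=\clos{B}(p,jr)$, where $r$ is so small that $B_4$ misses $\clos{\bdy U\cap\OM}$. Then $\bdy U\cap B_4\subset\bdy_*U$, and $U\cap B_4$ is relatively open and closed in $\OM\cap B_4$. Hence a path in $\OM\cap B_4$ that meets $U$ stays in $U$, and $K\cap U\cap B_4$ is compact for every compact $K\subset\OM$.

The estimates in the next lemma follow Sarkar \cite{Sar}; see also \cite{NOT,CGMS}. The last step avoids the difficulties of unit-speed reparametrization discussed in \cite{CGMS,BM}.

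\begin{lemma}\label{L:time}
Suppose that $\OM$ has {\rm BSP}. Suppose also that, for $D=\OM$ or for $D=U$, all pairs of distinct points of $\bdy D\cap B_3$ are weakly visible in $D$. Given $\lambda,\kappa$, there is $M<\infty$ such that every $\lk$-almost-geodesic $\gamma:[a,b]\to U\cap B_2$ of $\OM$ can be reparametrized as a $(\lambda,\kappa+M)$-almost-geodesic of $U$, on an interval of length at most $b-a+M$.
\end{lemma}

\begin{proof}
We may assume that $U\neq\OM$. Fix $o\in\OM$ and put $u(z)=\koba_\OM(z,\OM\setminus U)$. By BSP, Result~\ref{R:std}(a) and compactness, there is $c>0$ such that $\koba_\OM\geq c$ on $(\OM\cap B_3)\times(\OM\cap\bdy B_4)$. A path in $\OM$ from $U\cap B_3$ to $\OM\setminus U$ must meet $\bdy B_4$. So on $U\cap B_3$ we have $u\geq c$, and hence $\kappa_U\leq C_0\kappa_\OM$ with $C_0=\coth c$.

Let $z\in U\cap B_2$ and $w\in U\cap\bdy B_3$. By $(\dagger)$, a $(1,1)$-almost-geodesic of $D$ from $z$ to $w$ passes through a point $y$ of a fixed compact subset of $D$. Thus
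\[
\koba_U(z,w)\geq\koba_D(z,w)\geq\koba_D(z,y)-2\geq\koba_\OM(o,z)-C_1
\]
for a constant $C_1$. Every path in $\OM$ from $z$ to $\OM\setminus U$ begins with a path in $U\cap B_3$ ending at such a point $w$. Therefore $C_0u(z)\geq\koba_\OM(o,z)-C_1$. As $u\geq c$, it follows that
\[
\coth u(z)-1\leq C_2\,e^{-(2/C_0)\koba_\OM(o,z)}\qquad\forall\,z\in U\cap B_2.
\]
By Lemma~\ref{L:int}, $\int_a^b(\coth u(\gamma(t))-1)\,dt\leq M$, with $M$ independent of $\gamma$.

Now use $s(t)=\int_a^t\coth u(\gamma(\tau))\,d\tau$ as the parameter. This is a $\mathcal{C}^1$-diffeomorphism with $|s(t)-s(t')|\leq|t-t'|+M$. By Result~\ref{R:std}(c), the new $\kappa_U$-speed is at most $\lambda$, which also gives the upper bound for distances. For the lower bound,
\[
\koba_U(\gamma(t),\gamma(t'))\geq\koba_\OM(\gamma(t),\gamma(t'))\geq\lambda^{-1}|s(t)-s(t')|-\kappa-M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:loc}]
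In the weak case, take $\lambda=1$ throughout.
\smallskip

\noindent\emph{Local implies global.} Suppose that $(\gamma_n)$ is a large escaping sequence of $\lk$-almost-geodesics of $\OM$. Passing to a subsequence, choose $x_n\in\gamma_n$ that tend to some $p\in\bdy\OM$ and lie in a subdomain $U$ given by local visibility. For small $r$, Lemma~\ref{L:cut} gives subpaths in $B_1$ from $x_n$ to $\bdy B_1$. They lie in $U$ and form an escaping sequence in $U$. By Lemma~\ref{L:time} with $D=U$, they can be reparametrized as $(\lambda,\kappa+M)$-almost-geodesics of $U$. This contradicts $(\dagger)$ for $D=U$, $X=B_{1/2}$ and $Y=\bdy B_1$. Now apply Lemma~\ref{L:crit}.
\smallskip

\noindent\emph{Global implies local.} Let $x_n\to p\in\bdy\OM$, and fix $o\in\OM$ and $0<\rho<|o-p|$. Follow a $(1,1)$-almost-geodesic from $x_n$ to $o$ until it first meets $\bdy B(p,\rho)$. By $(\dagger)$, for large $n$ these paths meet a fixed compact subset of $\OM\cap\clos{B}(p,\rho)$. That set meets only finitely many components of $\OM\cap B(p,2\rho)$, so one component $U$ contains infinitely many $x_n$. Since $\bdy U\cap\OM\subset\bdy B(p,2\rho)$, we have $p\in\bdy_*U$.

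Let $\zeta,\eta\in\bdy_*U$ be distinct. Centre the balls $B_j$ at $\zeta$, with $\eta\notin B_4$. We claim that
\begin{equation}\label{E:add}
\koba_U(z,w)\leq\koba_\OM(z,w)+C\qquad\forall\,z,w\in U\cap B_1
\end{equation}
for a constant $C$. Join $z$ to $w$ by a $(1,1)$-almost-geodesic $\gamma:[a,b]\to\OM$, so that $b-a\leq\koba_\OM(z,w)+1$. By Lemma~\ref{L:time} with $D=\OM$,
\[
\koba_U(\gamma(t),\gamma(t'))\leq t'-t+M\quad\text{whenever }\gamma([t,t'])\subset U\cap B_2.
\]
This settles the case $\gamma\subset B_2$. Otherwise, consider the parts of $\gamma$ up to its first visit to $\bdy B_2$ and from its last visit onwards. Both lie in $U\cap B_2$, and by $(\dagger)$ both meet a fixed compact set $K\subset U$. Hence
\[
\koba_U(z,w)\leq b-a+2M+\max_{K\times K}\koba_U,
\]
and \eqref{E:add} follows.

A $\lk$-almost-geodesic of $U$ from $B_{1/2}$ to a point near $\eta$ begins with a subpath in $B_1$ that ends on $\bdy B_1$. By \eqref{E:add} and the inequality $\kappa_\OM\leq\kappa_U$, this subpath is a $(\lambda,\kappa+C)$-almost-geodesic of $\OM$. By $(\dagger)$ it meets a fixed compact set $K'\subset\OM$, and hence the compact subset $K'\cap U\cap B_1$ of $U$. So the pair $\zeta,\eta$ is $\lk$-visible in $U$.
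\end{proof}

\end{document}
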